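# The spectral radius of a random matrix with a variance profile, by counting closed walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n\times n$ matrix with independent centered entries and a flat variance matrix $S$. Alt, Erdős and Krüger proved that, with very high probability, the spectral radius $\varrho(X)$ is within $n^{-1/2+\varepsilon}$ of $\sqrt{\varrho(S)}$. We give a short, self-contained proof. The upper and the lower bound both follow from one lemma that counts closed walks. No resolvents, local laws or least singular value estimates are used. The proof needs no density assumption, and for light-tailed entries it replaces $n^\varepsilon$ by a power of $\log n$.

## 1. Introduction

Let $X=(x_{ij})$ be an $n\times n$ matrix with independent, centered, real or complex entries. Put
$$\xi_{ij}=\sqrt n\,x_{ij},\qquad s_{ij}=\mathbb E|x_{ij}|^2,\qquad S=(s_{ij}).$$
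Write $\varrho(\cdot)$ for the spectral radius and $[n]=\{1,\dots,n\}$. Alt, Erdős and Krüger [1] make three assumptions, with constants independent of $n,i,j$.

* **(A1)** $s_*/n\le s_{ij}\le s^*/n$, where $s_*>0$.
* **(A2)** $\mathbb E|\xi_{ij}|^m\le\mu_m$ for every $m\in\mathbb N$.
* **(A3)** Each $\xi_{ij}$ has a density whose $L^{1+\kappa}$ norm is at most $n^{\kappa'}$, for some $\kappa,\kappa'>0$.

Their main theorem is the following.

**Theorem A** ([1, Theorem 2.1]). *Assume (A1)–(A3). For all $\varepsilon,D>0$ there is $C$, depending only on $\varepsilon$, $D$ and the constants in the assumptions, such that for all $n$,*
$$\mathbb P\Big(\big|\varrho(X)-\sqrt{\varrho(S)}\big|\ge n^{-1/2+\varepsilon}\Big)\le Cn^{-D}.$$

### Previous work

The only proof of Theorem A that I know of is the original one, which takes about sixty pages. It analyses a matrix Dyson equation with two unstable directions and proves a local law at a cusp by adapting an earlier graphical expansion. The lower bound on $\varrho(X)$ is then deduced from a local circular law, using Girko's formula and a least singular value estimate.

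For the **upper bound**, more elementary methods are known. The moment method goes back to Geman [8] and Bai–Yin [2]. Han [10] used it to prove $\varrho(X)\le\sqrt{\varrho(S)}+O(n^{-1/2}\log n)$ with very high probability, under (A1) and for subexponential entries. The characteristic polynomial method of Bordenave, Chafaï and García-Zelada [4], extended to variance profiles by Hachem and Louvaris [9], needs very few moments but gives an $o(1)$ error.

For the **lower bound**, Bordenave and Zhu [5] recently showed how to avoid the limiting eigenvalue distribution. They combine the inequality $|\operatorname{Tr}X^k|\le n\varrho(X)^k$ with a central limit theorem for a single trace with $k\gg\log n$. They treat the second eigenvalue of the directed configuration model, with $k$ below $(\log n)^2$, and their bound holds with probability $1-o(1)$.

For Ginibre matrices [11, 12] and complex i.i.d. matrices [6], the Gumbel fluctuations of $\varrho(X)$ are known. They show that the exponent $1/2$ is optimal.

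### What is new

The contribution is an elementary proof of both halves of Theorem A, with the optimal exponent and with failure probability $O(n^{-D})$. It gives the following stronger statement.

**Theorem 1.** *Assume (A1). Let $D>0$ and $1\le R\le n^{1/50}$, and suppose that*
$$\mathbb E\big[|\xi_{ij}|^2\mathbf 1_{|\xi_{ij}|>R}\big]\le n^{-D-2}\qquad\text{for all } i,j.\tag{1}$$
*Then, with $C$ depending only on $D,s_*,s^*$,*
$$\mathbb P\Big(\big|\varrho(X)-\sqrt{\varrho(S)}\big|>\frac{CR^{10}(\log n)^8}{\sqrt n}\Big)\le Cn^{-D}.$$

*Proof of Theorem A from Theorem 1.* Take $R=n^{\min(\varepsilon/20,\,1/50)}$. By (A2), the left side of (1) is at most $\mu_mR^{2-m}$ for every $m\ge2$. Fixing $m$ large enough gives (1) for all large $n$. Also $CR^{10}(\log n)^8<n^\varepsilon$ for large $n$. The remaining values of $n$ are absorbed into the constant. ∎

Assumption (A3) is not used. (In [1, Remark 2.5] it is relaxed by invoking a further least singular value theorem.)

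If $\mathbb E\exp(|\xi_{ij}|^a)$ is uniformly bounded for some $a>0$, one may take $R=(\log n)^{2/a}$ for large $n$. The error is then $n^{-1/2}(\log n)^{O(1)}$. To my knowledge, a lower bound of this precision is new for general flat profiles. For subexponential entries, Han's upper bound has a better logarithmic factor than ours.

We bypass the local circular law of [1]; we do not reprove it, nor the eigenvector delocalization obtained there.

### The method

After a diagonal conjugation and a rescaling, $S$ is a stochastic matrix, and we must show that $\varrho(X)$ is close to $1$. It suffices to show that $\varrho(X)^{2K}$ lies between two fixed powers of $n$ for some $K$ slightly smaller than $\sqrt n$. For the upper bound we estimate the expected squared Hilbert–Schmidt norm of $X^K$. For the lower bound we use the trace inequality, as in [5], but apply it to
$$F=\sum_{k=K+1}^{2K}|\operatorname{Tr}X^k|^2 .$$
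Unlike a single trace, this sum concentrates around its mean. So we need only upper bounds on its central moments, and no limit theorem.

Several other devices are borrowed. Grouping walks by shape is classical [7], and Sinai and Soshnikov [13] treated powers up to $o(\sqrt n)$ for Wigner matrices. Recording a walk by its list of exits from each vertex is the idea behind the BEST theorem [14]. Closing two paths by an extra edge appears in [3], and separating the simple cycles in a trace appears in [4].

Apart from the inequalities of Hölder and Markov, we quote only two facts from Perron–Frobenius theory. A matrix with positive entries has a positive eigenvector whose eigenvalue is its spectral radius. The spectral radius of a nonnegative matrix is nondecreasing in each entry.

## 2. Counting closed walks

A *walk* of length $k\ge1$ is a sequence $(i_0,\dots,i_k)$ of positive integers, called vertices. It is *closed* if $i_k=i_0$. Its $k$ *steps* use the directed *edges* $(i_0,i_1),\dots,(i_{k-1},i_k)$. Loops are allowed.

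A *system* is an ordered tuple of closed walks in which no edge is used exactly once, counting all the walks together. For a vertex $v$ visited by a system, let $d_v$ be the number of steps leaving $v$. This is also the number of steps entering $v$, and $d_v\ge2$. If the system has total length $\ell$ and visits $V$ vertices, its *excess* is
$$h=\sum_v(d_v-2)=\ell-2V\ge0 .$$
Two systems have the same *shape* if they differ by a bijective relabelling of their vertices. The empty system has excess $0$.

**Lemma 2.** *Let $r,h\ge0$ and $L\ge1$ be integers. The systems of $r$ walks with total length at most $L$ and excess $h$ have at most $L^{r+1}(100L)^h$ different shapes.*

*Proof.* The case $r=0$ is trivial. Let $r\ge1$ and fix the number $V$ of vertices, so that $1\le V\le L/2$. Each shape has exactly $V!$ representatives with vertex set $[V]$. We encode these representatives.

Run through the walks in order, and number the steps leaving each vertex $v$ by $1,\dots,d_v$ as they occur. Partition $[d_v]$ by putting two steps in the same block when they use the same edge. Call this partition $\pi_v$, and let $b_v$ be its number of blocks. Let $a_v$ be the number of distinct edges entering $v$. Every edge of the system is used at least twice, so $1\le a_v,b_v\le d_v/2$. Record:

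1. the triple $(d_v,\pi_v,a_v)$ for each $v$;
2. for each block of each $\pi_v$, the vertex to which its edge leads;
3. the last step of each walk, as a pair $(v,j)$ with $j\in[d_v]$.

This record determines the system. Items 1 and 2 tell us where each step $(v,j)$ leads. The first walk is closed, so it starts where its last step leads. It always takes the lowest-numbered unused step out of its current vertex, and it stops after its recorded last step. The second walk is then recovered in the same way, and so on.

Fix item 1. The number of distinct edges is $N=\sum_vb_v=\sum_va_v$, and $V\le N\le L$. Item 2 is a map from the $N$ blocks to $[V]$ that takes each value $v$ exactly $a_v$ times. The number of such maps is at most
$$N!\le V!\,L^{N-V}=V!\prod_vL^{b_v-1}.$$
Item 3 has at most $L^r$ possibilities, because $\sum_vd_v\le L$.

Put $\tau=1/(100L)$ and count each shape with the factor $\tau^{\text{excess}}=\prod_v\tau^{d_v-2}$. There are at most $b^d/b!$ partitions of $[d]$ into $b$ blocks. Summing over item 1 independently at each vertex and dividing by $V!$ gives
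$$\sum_{\text{shapes with }V\text{ vertices}}\tau^{\text{excess}}\le L^rA^V,\qquad A=\sum_{d=2}^{L}\tau^{d-2}\sum_{1\le a,b\le d/2}\frac{b^d}{b!}\,L^{b-1}.$$

The term $d=2$ of $A$ equals $1$. For $d\ge3$ we have $d-b\ge2$ and $b\le L$. Since $b^b/b!\le e^b$,
$$\frac{b^d}{b!}\,L^{b-1}\le e^b\,b^2\,b^{d-b-2}L^{b-1}\le e^bb^2L^{d-3}.$$
The inner sum is therefore at most $(d/2)^4e^{d/2}L^{d-3}\le4^dL^{d-3}$; the last inequality follows from $x\le e^{x/e}$ and $e^{1+4/e}<16$. Hence
$$A\le1+64\tau\sum_{j\ge0}(4L\tau)^j\le1+\frac1L ,$$
and $A^V\le e^{1/2}<2$. Summing over $V\le L/2$ gives $\sum_{\text{shapes}}\tau^{\text{excess}}\le L^{r+1}$. Keeping only the shapes of excess $h$ proves the lemma. ∎

## 3. Weights and the upper bound

In Sections 3 and 4 we assume that, for some $M\ge1$, the independent centered entries of $X$ satisfy
$$|x_{ij}|\le\sigma:=\frac M{\sqrt n},\qquad s_{ij}\ge\frac1{M^2n},\qquad \sum_{j}s_{ij}=1 .\tag{2}$$
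Section 5 reduces Theorem 1 to this case. We also fix an integer $K\ge1$ and an even integer $p\ge2$, put $L=4pK$, and assume
$$\theta:=100L\sigma\le\tfrac12 .\tag{3}$$
In other words, $LM\le\sqrt n/200$.

For a walk $\gamma$ in $[n]$, let $x_\gamma$ be the product of the entries of $X$ along its steps. If a tuple $\Gamma$ of walks uses each edge $e$ exactly $m_e$ times, its *weight* is
$$w(\Gamma)=\mathbb E\prod_{\gamma\in\Gamma}|x_\gamma|=\prod_e\mathbb E|x_e|^{m_e}.$$
The same formula defines the weight of any collection of steps. Hölder's inequality gives $\mathbb E|x|^a\,\mathbb E|x|^b\le\mathbb E|x|^{a+b}$ for $a,b\ge0$. This has the following consequence.

**(W)** *If the steps of $\Gamma$ are divided into groups, the product of the weights of the groups is at most $w(\Gamma)$.*

**Lemma 3.** *Fix a shape with $r$ walks and excess $h$. The systems in $[n]$ with this shape have total weight at most $M^{2r}\sigma^h$.*

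*Proof.* Let the shape have total length $\ell$ and $V$ vertices, and run through its walks in order. Call a vertex a *root* if it first appears as the start of a walk. There are $c\le r$ roots. Each of the other $V-c$ vertices is first reached by an edge from an earlier vertex. Let $T$ be the set of these $V-c$ edges.

Bound $\mathbb E|x_e|^{m_e}$ by $s_e\sigma^{m_e-2}$ for $e\in T$, and by $\sigma^{m_e}$ otherwise. Then
$$w(\Gamma)\le\sigma^{\ell-2(V-c)}\prod_{e\in T}s_e=\sigma^{h+2c}\prod_{e\in T}s_e .$$
Sum the right side over all labellings of the vertices by $[n]$, injective or not, taking the vertices in reverse order of first appearance. A root contributes a factor $n$. Any other vertex contributes $\sum_js_{ij}=1$. The total is $(n\sigma^2)^c\sigma^h\le M^{2r}\sigma^h$. ∎

Each unit of excess thus contributes a factor $100L$ in Lemma 2 and a factor $\sigma$ in Lemma 3. Their product is $\theta$. This is why we can use walks of length almost $\sqrt n$.

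**Proposition 4.** $\ \mathbb E\,\varrho(X)^{2K}\le n^4$.

*Proof.* The spectral radius of $X^K$ is at most its Hilbert–Schmidt norm, so
$$\varrho(X)^{2K}\le\sum_{i,j}|(X^K)_{ij}|^2=\sum_{i,j}\sum_{\alpha,\beta}x_\alpha\overline{x_\beta},$$
where $\alpha$ and $\beta$ are walks of length $K$ from $i$ to $j$. A term has mean zero if $(\alpha,\beta)$ uses some edge exactly once.

For any other term, append the step $(j,i)$ to both walks. This produces a system $\Gamma$ of two walks with total length $2K+2\le L$, and $\Gamma$ determines $(\alpha,\beta)$. By (W) and (2),
$$|\mathbb E\,x_\alpha\overline{x_\beta}|\le w(\Gamma)/s_{ji}\le M^2n\,w(\Gamma).$$
Lemmas 2 and 3 with $r=2$, together with (3), give
$$\mathbb E\,\varrho(X)^{2K}\le M^2n\cdot M^4L^3\sum_{h\ge0}\theta^h\le2(LM)^6n\le n^4 .\qquad∎$$

## 4. The lower bound

Recall that $F=\sum_{k=K+1}^{2K}|\operatorname{Tr}X^k|^2$. The trace $\operatorname{Tr}X^k$ is the sum of $x_\gamma$ over the closed walks $\gamma$ of length $k$ in $[n]$.

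**Lemma 5.** $\ \mathbb EF\ge K^2/(2M^2)$.

*Proof.* Fix $K<k\le2K$. Call a closed walk of length $k$ *simple* if it visits $k$ distinct vertices. Let $U_k$ be the sum of $x_\gamma$ over the simple walks.

Let $\gamma$ be simple, and let $\gamma'$ be any closed walk of length $k$. Then $\mathbb E\,x_\gamma\overline{x_{\gamma'}}=0$ unless $\gamma'$ uses all $k$ edges of $\gamma$, that is, unless $\gamma'$ is one of the $k$ rotations of $\gamma$. So $U_k$ is orthogonal to $\operatorname{Tr}X^k-U_k$, and
$$\mathbb E|\operatorname{Tr}X^k|^2\ge\mathbb E|U_k|^2=k\sum_{i_1,\dots,i_k\text{ distinct}}s_{i_1i_2}\cdots s_{i_{k-1}i_k}\,s_{i_ki_1}.$$

Bound the last factor below by $1/(M^2n)$. Then sum over $i_k,i_{k-1},\dots,i_2$ in turn. Each of these sums is a row sum of $S$ with fewer than $k$ entries omitted, so it is at least $1-k\sigma^2$. The sum over $i_1$ gives $n$. By (3),
$$\mathbb E|\operatorname{Tr}X^k|^2\ge\frac k{M^2}(1-k\sigma^2)^{k-1}\ge\frac k{M^2}(1-k^2\sigma^2)\ge\frac K{2M^2}.$$
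Now sum over the $K$ values of $k$. ∎

**Lemma 6.** $\ \mathbb E(F-\mathbb EF)^p\le2L\,(18p^2M^4L^2)^p\,\big(L^{-1/4}+\theta^{1/3}\big)^{2p}$.

*Proof.* **Expansion.** We have
$$\mathbb E(F-\mathbb EF)^p=\sum_\Gamma\mathbb E\prod_{q=1}^p(Z_q-\mathbb EZ_q),\qquad Z_q=x_{\alpha_q}\overline{x_{\beta_q}} .$$
Here $\Gamma=(\alpha_1,\beta_1,\dots,\alpha_p,\beta_p)$, and each *couple* $(\alpha_q,\beta_q)$ consists of two closed walks with a common length in $(K,2K]$. The total length is at most $L$. By independence and centering, the term of $\Gamma$ vanishes unless

* $\Gamma$ is a system, and
* every couple shares an edge with some other couple.

Call such $\Gamma$ *admissible*. Multiplying out the product and using (W) bounds its term in absolute value by $2^pw(\Gamma)$.

**Structure of an admissible system.** Call a walk of $\Gamma$ *heavy* if it visits a vertex with $d_v\ge3$, and *light* otherwise. Suppose there are $t$ heavy walks and $u=2p-t$ light ones, and let $h$ be the excess. Every heavy walk contains a step leaving a vertex with $d_v\ge3$. Therefore
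$$t\le\sum_{v:\,d_v\ge3}d_v\le3\sum_v(d_v-2)=3h .\tag{4}$$

A vertex with $d_v=2$ has exactly one incoming edge and one outgoing edge, each used twice. So the edges of a light walk form a directed cycle, possibly a loop, which is a whole connected component of the graph traced by $\Gamma$. This cycle is traversed exactly twice in total. There are two possibilities:

* the walk goes around the cycle twice, and no other walk meets the cycle;
* the walk goes around once, and the only other walk meeting the cycle is a rotation of it, which we call its *twin*.

In particular, the heavy walks form a system on their own, with the same excess $h$.

**Counting.** Given $t$ and $h$, an admissible shape is determined by four choices.

1. *For each walk, whether it is heavy, light without a twin, or the twin of a specified other walk.* There are at most $(2p+1)^{2p}\le(3p)^{2p}$ possibilities.

2. *The shape of the system of heavy walks.* By Lemma 2 there are at most $L^{t+1}(100L)^h$ possibilities.

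3. *The lengths of the light walks.* Join two couples if one contains the twin of a walk in the other. All walks in a connected component of this graph of couples have the same length. If the component contains a heavy walk, choice 2 has fixed that length. Otherwise it contains at least two couples, because every couple shares an edge with another couple, and a light walk shares edges only with its twin. It then contains at least four light walks. So at most $u/4$ lengths remain to be chosen, giving at most $L^{u/4}$ possibilities.

4. *The rotation relating each pair of twins.* There are at most $L^{u/2}$ possibilities.

Since $t+u=2p$, the number of admissible shapes with given $t$ and $h$ is at most
$$(3p)^{2p}\,L^{2p+1}\,L^{-u/4}\,(100L)^h .$$

**Summation.** By Lemma 3 with $r=2p$, and by (4),
$$\mathbb E(F-\mathbb EF)^p\le2^pM^{4p}(3p)^{2p}L^{2p+1}\sum_{t+u=2p}L^{-u/4}\sum_{h\ge t/3}\theta^h .$$
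The sum over $h$ is at most $2\theta^{t/3}$. By the binomial theorem,
$$\sum_{t+u=2p}L^{-u/4}\theta^{t/3}\le\big(L^{-1/4}+\theta^{1/3}\big)^{2p}.$$
This proves the lemma. ∎

**Proposition 7.** $\ \mathbb P\big(\varrho(X)^{2K}\le n^{-3}\big)\le n\Big[34\,p^2M^3\big(L^{-1/4}+\theta^{1/3}\big)\Big]^{2p}$.

*Proof.* Suppose $\varrho(X)^{2K}\le n^{-3}$. Then $\varrho(X)\le1$, so $|\operatorname{Tr}X^k|^2\le n^2\varrho(X)^{2k}\le1/n$ for every $k>K$. By (3) we have $4M^2\le n$, and Lemma 5 gives
$$F\le\frac Kn\le\frac{K^2}{4M^2}\le\mathbb EF-\frac{K^2}{4M^2}.$$
As $p$ is even, Markov's inequality bounds the probability of this event by $(4M^2/K^2)^p\,\mathbb E(F-\mathbb EF)^p$. Insert Lemma 6, and use $L=4pK$, $\ 4\cdot18\cdot16\le34^2$ and $2L\le n$. ∎

## 5. Proof of Theorem 1

Constants in this section depend only on $D,s_*,s^*$. We may assume that $n$ exceeds any such constant.

**Truncation.** Put $\eta=n^{-D-2}$. For each entry $\xi=\xi_{ij}$, let
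$$\nu=\mathbb E\big[\xi\mathbf 1_{|\xi|\le R}\big]=-\mathbb E\big[\xi\mathbf 1_{|\xi|>R}\big].$$
By (1) and $R\ge1$, both $|\nu|$ and $\mathbb P(|\xi|>R)$ are at most $\eta$. We recenter by a rare random correction, so that the matrix is usually unchanged. Let $\zeta$ be independent of everything else, equal to $\nu/|\nu|$ with probability $|\nu|$ and to $0$ otherwise. (If $\nu=0$, take $\zeta=0$.) Set
$$\xi'=\xi\mathbf 1_{|\xi|\le R}-\zeta .$$
Then $\mathbb E\xi'=0$, $\ |\xi'|\le2R$ and $\mathbb P(\xi'\ne\xi)\le2\eta$. Moreover,
$$\mathbb E|\xi'|^2=\mathbb E\big[|\xi|^2\mathbf 1_{|\xi|\le R}\big]-2|\nu|^2+|\nu|$$
differs from $\mathbb E|\xi|^2$ by at most $2\eta$.

The matrix $X'=(\xi'_{ij}/\sqrt n)$ has independent centered entries. Its variance matrix $S'$ lies entrywise between $(1-2\eta/s_*)S$ and $(1+2\eta/s_*)S$. So $S'$ satisfies (A1) with constants $s_*/2$ and $2s^*$. By monotonicity, $\lambda:=\varrho(S')$ lies in $[s_*/2,\,2s^*]$. Monotonicity and a union bound also give
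$$\sqrt\lambda=\sqrt{\varrho(S)}+O(n^{-2}),\qquad \mathbb P(X'\ne X)\le2n^{-D}.\tag{5}$$

**Normalization.** Let $f$ be a positive vector with $S'f=\lambda f$. Each $\lambda f_i$ lies between $s_*/2$ and $2s^*$ times the average of the coordinates of $f$. Hence $f_j/f_i\le4s^*/s_*$ for all $i,j$. Define $Y=(y_{ij})$ by
$$y_{ij}=x'_{ij}\sqrt{\frac{f_j}{\lambda f_i}} .$$
This matrix is similar to $X'/\sqrt\lambda$, so $\varrho(X')=\sqrt\lambda\,\varrho(Y)$. Its entries are independent and centered, and
$$\sum_j\mathbb E|y_{ij}|^2=\frac{(S'f)_i}{\lambda f_i}=1 .$$
The factors $\sqrt{f_j/(\lambda f_i)}$ are bounded above and below by positive constants. Thus $Y$ satisfies (2) with $M=C_1R$, for some constant $C_1\ge1$.

**Choice of parameters.** Take
$$p=2\lceil(D+1)\log n\rceil,\qquad K=\Big\lfloor\frac{\sqrt n}{10^{10}M^{10}p^7}\Big\rfloor .$$
Since $M\le C_1n^{1/50}$, we have $L\ge K\ge n^{3/10-o(1)}$. Also
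$$\theta=\frac{400\,pKM}{\sqrt n}\le4\cdot10^{-8}M^{-9}p^{-6},$$
so (3) holds. For large $n$,
$$34p^2M^3\theta^{1/3}\le34\,(4\cdot10^{-8})^{1/3}<\tfrac14,\qquad 34p^2M^3L^{-1/4}\le n^{3/50-3/40+o(1)}<\tfrac14 .$$

Apply Proposition 7 to $Y$, and then Proposition 4 with Markov's inequality. They give
$$\mathbb P\big(\varrho(Y)^{2K}\le n^{-3}\big)\le n\,4^{-p}\le n^{-D},\qquad \mathbb P\big(\varrho(Y)^{2K}\ge n^{D+4}\big)\le n^{-D}.$$
So, with probability at least $1-2n^{-D}$,
$$|\log\varrho(Y)|\le\frac{(D+4)\log n}{2K}=O\Big(\frac{R^{10}(\log n)^8}{\sqrt n}\Big).$$
The right side tends to $0$, so $|\varrho(Y)-1|$ satisfies a bound of the same order. Combining this with $\varrho(X')=\sqrt\lambda\,\varrho(Y)$ and (5) gives
$$\big|\varrho(X)-\sqrt{\varrho(S)}\big|=O\Big(\frac{R^{10}(\log n)^8}{\sqrt n}\Big)$$
with probability at least $1-4n^{-D}$. This proves Theorem 1, and with it Theorem A. ∎
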